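# The computational threshold for counting dominating sets in graphs of bounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximum degree at which approximately counting independent sets becomes intractable is known exactly. For dominating sets the picture has been much less complete: an approximation scheme is known on all graphs of maximum degree 4, and NP-hardness is known from maximum degree 18. In this paper, we determine the threshold. We prove that the number of dominating sets admits a deterministic fully polynomial time approximation scheme on graphs of maximum degree at most 11. We also prove that on graphs of maximum degree 12 it is NP-hard to approximate, even within an exponential factor. The algorithm works far beyond the point at which strong spatial mixing fails, and its analysis uses a potential which tracks the excluded vertices that still need to be dominated. The hardness result follows from symmetry breaking in a spin system with second-order interactions.

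## 1. Introduction

A central theme in approximate counting is the connection between computational complexity and phase transitions on trees. The standard example is the number of independent sets. It can be approximated efficiently in graphs of maximum degree 5 [13], but not in graphs of maximum degree 6 unless NP = RP [11]. Similar dichotomies hold for antiferromagnetic two-spin systems in general [6, 12]. Exact thresholds are much rarer when a constraint involves an entire neighborhood, and domination is the most basic constraint of this kind.

### 1.1. Dominating sets and approximate counting

For a graph $G=(V,E)$ and $z\in V$, let $N(z)$ be the set of neighbors of $z$, and $N[z]=N(z)\cup\{z\}$. A set $D\subseteq V$ *dominates* $z$ if it meets $N[z]$, and is a *dominating set* if it dominates every vertex. A fully polynomial time approximation scheme (FPTAS) is a deterministic algorithm which computes a quantity within a factor $1\pm\epsilon$, in time polynomial in $|V|$ and $1/\epsilon$.

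In a graph of maximum degree $\Delta$, the dominating sets are the solutions of a monotone CNF formula in which each variable occurs at most $\Delta+1$ times. The algorithm of Liu and Lu [8] therefore gives an FPTAS for $\Delta\le4$. The results of Bezáková, Galanis, Goldberg, Guo and Štefankovič [2] cover $\Delta=5$ when the minimum degree is at least 2, as well as regular graphs of degree at least 199. They also proved that without regularity, approximation is NP-hard for $\Delta\ge18$. Other algorithms for such formulas (cf. [3, 5, 7]) need every clause to be long, which fails in the presence of low-degree vertices. This leaves the following question.

**Question 1.** For which $\Delta$ can the dominating sets of graphs of maximum degree $\Delta$ be approximately counted in polynomial time?

### 1.2. Correlation decay without strong spatial mixing

Correlation decay algorithms [8, 13] truncate an exact recursion for marginal probabilities. They are usually analyzed under worst-case conditioning. For domination, conditioning can shorten clauses to size two and produce the hard-core model, so such an analysis cannot go beyond degree 5. The idea of amortizing against the short clauses created by the recursion is due to [2].

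### 1.3. Our contribution

We answer Question 1: the last tractable degree is 11.

Our algorithm uses the recursion of [8], with a particular ordering, and an amortized analysis in the spirit of [2]. We measure errors by a potential function and Hölder's inequality (cf. [6, 10]). The new ingredient is the quantity being amortized. The clause $N[z]$ contains the variable $z$, and if the clause is short then $z$ ordinarily lies in few other clauses and transmits little error. This can fail only near excluded vertices which are still undominated, and our potential charges for exactly those.

Our reduction follows the scheme of Sly and Sun [11, 12], with random bipartite gadgets encoding Max-Cut. Their theorem does not apply, since the relevant spin system is not pairwise. We give a version of the reduction which needs no description of the gadget's phases.

### 1.4. Outline of paper

Section 2 states our main results. Section 3 describes the recursion, and Section 4 introduces the potential. Section 5 proves that errors contract, which yields the algorithm. Section 6 proves hardness, and Section 7 concludes.

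## 2. Main Results

### 2.1. Subdivided graphs and a second-order spin system

We first describe the graphs responsible for the threshold. Let $T$ be a loopless multigraph, whose vertices we call *sites*. Suppose each site $v$ carries an integer $l_v\ge0$, and that $v$ has degree 12 whenever $l_v=0$. Form the simple graph $G(T)$ by subdividing every edge once and attaching $l_v$ leaves to each site $v$.

Let $\sigma_v=1$ mean that $v\notin D$, in which case we call $v$ *occupied*. Let $e(\sigma)$ count the edges of $T$ with both ends occupied. Let $i(\sigma)$ count the occupied sites with $l_v=0$ and no occupied neighbor in $T$.

**Observation 1.** *The number of dominating sets of $G(T)$ is*
$$2^{|E(T)|+\sum_v l_v}\sum_\sigma 2^{-e(\sigma)-\sum_v l_v\sigma_v}\,(1-2^{-12})^{i(\sigma)}.\tag{1}$$

Indeed, an added vertex must belong to $D$ if all its neighbors are occupied. After that, only the sites counted by $i(\sigma)$ remain undominated, and their neighborhoods in $G(T)$ are disjoint.

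Ignoring leaves and the last factor in (1), the recursion on the $\Delta$-regular tree is $r\mapsto\big(\frac{1+r/2}{1+r}\big)^{\Delta-1}$. Its derivative at the fixed point is about $-0.996$ for $\Delta=11$, and about $-1.055$ for $\Delta=12$.

### 2.2. Main Results

**Theorem 1 (Approximation scheme).** *There is an FPTAS for the number of dominating sets in graphs of maximum degree at most 11. The same holds for the number of sets dominating a prescribed subset of the vertices.*

**Theorem 2 (Hardness).** *There is $c>0$ such that it is NP-hard to approximate the number of dominating sets within a factor $e^{c|V|}$ in graphs of maximum degree at most 12.*

Since degree 11 is so close to critical, the proof of Theorem 1 needs explicit constants. The required maxima are those of explicit concave or log-concave functions of one variable, and are collected in Lemmas 4 and 5.

## 3. Ratios of partition functions and the computation tree

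In Sections 3–5, $G$ has maximum degree at most 11.

A *state* is a pair $I=(F,C)$ of subsets of $V$, the *free* vertices and the *constraints*, such that $K_z=N[z]\cap F$ is non-empty for all $z\in C$. Let $Z(I)$ count the sets $D\subseteq F$ which meet every such $K_z$, and let $\mathbb P_I$ be the uniform measure on them. A constraint $z$ is *regular* if $z\in F$, and an *orphan* otherwise. We say that it *contains* the vertices of $K_z$. Let $n(z)=|N(z)\cap F|$.

For $x\in F$, let $R(I,x)=\mathbb P_I(x\notin D)/\mathbb P_I(x\in D)\le1$. If some $K_z$ equals $\{x\}$, then $x$ is *forced* and $R(I,x)=0$. The recursion alternates between two kinds of calls.

**Vertex calls.** Suppose $x$ is not forced, and let $z_1,\dots,z_d$ be the constraints containing $x$. Put
$$I_i=(F\setminus\{x\},\,C\setminus\{z_1,\dots,z_i\}),\qquad S_i=K_{z_i}\setminus\{x\}.$$
Since $R(I,x)=Z(I_0)/Z(I_d)$, telescoping gives
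$$R(I,x)=\prod_{i=1}^d(1-\pi_i),\qquad \pi_i=\mathbb P_{I_i}(D\cap S_i=\emptyset).\tag{2}$$
We list the constraint $x$ first (if $x\in C$), then the orphans, and then the other regular constraints. The one exception is that if $n(x)=1$, the orphans precede the constraint $x$.

**Set calls.** A set call $(I,S)$ computes one of the probabilities $\pi$ in (2). It is *trivial* if some $K_z$ of $I$ is a subset of $S$. Then $\pi=0$, and we discard the call. Otherwise, order $S$ as $y_1,\dots,y_n$, and let $I^{(j)}$ be $I$ with $y_1,\dots,y_{j-1}$ removed from $F$. Then $y_j$ is not forced in $I^{(j)}$, and
$$\pi=\prod_{j=1}^n p_j,\qquad p_j=\frac{R(I^{(j)},y_j)}{1+R(I^{(j)},y_j)}.\tag{3}$$

The call is *centered* if it arises in (2) from a regular constraint $z\ne x$. In that case $z\in S$ is its *center*, and is listed first. The other vertices of $S$ are its *members*. A member is *heavy* if it belongs to $C$ and has at least two free neighbors other than the center. Heavy members are listed last.

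The root of the recursion will always be a vertex call in a state without orphans. In any other vertex call, $x$ has a neighbor lying in neither $F$ nor $C$. For a center, this is the vertex of the preceding vertex call. For a member, it is the constraint which produced the set call. Hence
$$n(x)+\#\{\text{orphans containing }x\}\le10\quad\text{in every non-root vertex call.}\tag{4}$$
An orphan $c$ with $|K_c|\ge2$ is created only when a heavy member is removed in (3). By (4), every orphan therefore has $|K_c|\le10$.

## 4. A potential for orphans

Let
$$\rho_0=0,\quad\rho_1=.065,\quad\rho_2=.121,\quad\rho_n=.145\ \ (n\ge3),\qquad\theta_i=1.21^{-i},\qquad\kappa=1.46,$$
$$(b_1,\dots,b_9)=(.245,\ .206,\ .165,\ .129,\ .099,\ .075,\ .056,\ .042,\ .031),\qquad b_0=b_1.$$
Let $f$ be the concave increasing function with $f(0)=0$ and slope $b_i$ on $[i\rho_3,(i+1)\rho_3]$, for $0\le i\le9$. For an orphan $c$ with $|K_c|\ge2$, put
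$$\beta_c=b_{|K_c|-1},\qquad u_c=\sum_{z\in K_c\cap C}\rho_{n(z)}.$$
The *potential* of a state is the following product over all such orphans:
$$\Psi(I)=\prod_c 1.21\,e^{f(u_c)}\ \ge 1.$$

**Lemma 1.**

1. *Deleting a constraint, or removing a free vertex, does not increase $\Psi$ unless it creates an orphan with $|K_c|\geq 2$. In that case $\Psi$ grows by a factor at most $\kappa$.*
2. *If $u_c$ decreases by $\delta$, then $f(u_c)$ decreases by at least $\beta_c\delta$.*

*Proof.* No existing $u_c$ increases, and a new factor is at most $1.21e^{f(10\rho_3)}=1.21e^{.145\times1.293}<\kappa$. For the second claim, $u_c\le\rho_3|K_c|$, so $f$ has slope at least $\beta_c$ on $[0,u_c]$. ∎

We now give each non-trivial set call a *weight* $w$. Let $m$ be its number of heavy members. If the call is not centered and has $n$ members, its weight is
$$b_n\quad(n\le9),\qquad .0022+.0021m\quad(n=10),\qquad 1\quad(n=11).$$
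If it has center $z$ and $r$ members, let $O$ be the sum of $\beta_c$ over the orphans which contain $z$ in the state of the call. Its weight is as follows.

| $r$ | $w$ |
|---|---|
| 0 | $.0995+.065\,O$ |
| 1 | $\min(.0995+.056\,O,\ .17)$ |
| 2 | $\min(.0965+.024\,O,\ .123)$ |
| 3 to 8 | $.0965$ |
| 9 | $.016$ |
| 10 | $.0012+.0011m$ |

In particular, every centered call satisfies
$$w\le\bar w+(\rho_{r+1}-\rho_r)\,O,\qquad \bar w=\begin{cases}.0995&r\le1,\\ .0965&r\ge2.\end{cases}\tag{5}$$
The *load* of a vertex call $(I,x)$ is $W=\sum_i w_i\Psi(I_i)/\Psi(I)$, summed over its non-trivial set calls. We bound the loads of centers and then of members.

**Lemma 2.** *Consider a non-trivial set call with center $z$ and $r$ members. Let $c_1,\dots,c_j$ be the orphans containing $z$, in order, and put $W^\circ=\sum_i\theta_i\beta_{c_i}$. Then the load of $z$ is at most $W^\circ+\sum_y s_y$, summed over the members $y$, where $s_y=0$ if $y\notin C$. If $y\in C$ has at least $1,2,3,9$ or $10$ free neighbors other than $z$, then $s_y$ is at most $.146,\ .105,\ .0965,\ .016$ or $.0012+.0011m$, respectively. Here $m$ refers to the set call which $z$ makes for the constraint $y$.*

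*Proof.* The constraint $z$ has already been deleted, so removing $z$ creates no orphan. In the branch of $c_i$, we have deleted $i$ orphans, which multiplies $\Psi$ by at most $\theta_i$.

The other constraints containing $z$ are the members $y\in C$. Suppose the set call for $y$ is non-trivial, with $r'$ members, parameter $O'$ and weight $w$. Deleting $y$ from $C$ lowers $u_c$ by $\rho_{r'+1}$ for each orphan counted in $O'$. By Lemma 1 we may take $s_y=we^{-\rho_{r'+1}O'}$.

For $r'=1,2$, this expression is largest where the two terms of the minimum defining $w$ agree. There it is at most $.146$ and $.105$, respectively. For $r'\ge3$ we use $s_y\le w$. The case $r'=0$ does not occur, as the original call would be trivial. ∎

By (4), $j\le10-r$. Hence
$$W^\circ\le O/1.21,\qquad W^\circ\le .957,\ .913,\ .860\quad\text{for } r=1,\ r=2,\ r\ge3.\tag{6}$$
For members of a call without a center, we set $s_y=0$.

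**Lemma 3.** *Let $y$ be a member of a non-trivial set call, with load $W_y$, and with $n=n(y)$ in the state of its vertex call. The following upper bounds hold, where all columns but the first assume $y\in C$.*

| | $y\notin C$ | $n=1$ | $n=2$ | $3\le n\le8$ | $n=9$ | $n=10$ |
|---|---|---|---|---|---|---|
| $W_y$ | .996 | .884 | .928 | .892 | .941 | .9973 |
| $s_y$ | 0 | .146 | .105 | .0965 | .016 | .0122 |

*If $y$ is the only member of a centered call, then also $W_y+.66s_y\le1$.*

*Proof.* The second row follows from Lemma 2, since free neighbors can only disappear.

For the first row, let $I$ be the state of the vertex call, and let $c_1,\dots,c_j$ be the orphans containing $y$. Put $\rho=\rho_n$ if $y\in C$, and $\rho=0$ otherwise. Define
$$E=\rho\sum_{i\le j}\beta_{c_i}+\sum_z(\rho_{n(z)}-\rho_{n(z)-1})\,O_z,$$
where $z$ ranges over the centers of the non-trivial centered calls made by $y$, and $O_z$ is the parameter of the corresponding call. These calls come last, so $O_z$ counts only orphans of $I$ which do not contain $y$.

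We claim that in a branch in which $i$ of the orphans $c_1,\dots,c_j$ have been deleted, the potential is at most $\Psi(I)e^{-E}\theta_i$. There are three points to check.

- No new factor appears. If $y\in C$, the constraint $y$ is either deleted first or becomes an orphan containing a single vertex.
- Removing $y$ lowers each $u_{c_i}$ by at least $\rho$. If $c_i$ is deleted, or shrinks to one vertex, its whole factor $1.21e^{f(u_{c_i})}$ disappears.
- Removing $y$ lowers each $n(z)$ by one. The contribution of $z$ to every $u_c$ therefore drops by at least $\rho_{n(z)}-\rho_{n(z)-1}$.

The claim follows from Lemma 1. Now use (5), together with $\beta_c\le.245$ and $\theta_{10}>\rho_3$, to obtain
$$W_y\le e^{-E}(B+E)\le e^{B-1}.$$
Here, for $y\in C$ and $2\le n\le9$,
$$B=b_n+.245\sum_{i\le j}(\theta_i-\rho)+.0995\,n\,\theta_j.$$
For $n=1$ the term $b_1$ is replaced by $\theta_jb_1$. For $y\notin C$ the term $b_n$ is absent.

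By (4), $j\le10-n$. For $y\in C$, the value $B$ increases with $j$ in this range. At $j=10-n$, for $n=1,\dots,9$, it is at most
$$.876,\ \ .925,\ \ .855,\ \ .838,\ \ .831,\ \ .834,\ \ .851,\ \ .885,\ \ .939.$$
For $y\notin C$ and $0\le j\le10$,
$$B\le\tfrac76(1-\theta_j)+.0995(10-j)\theta_j\le.995.$$
This gives all columns but the last.

Suppose $y\in C$ and $n=10$, so that $j=0$. Let $m$ count the free neighbors of $y$ which lie in $C$ and have at least two free neighbors other than $y$. These are the heavy members of the call for the constraint $y$. They are also the centers of the calls with $r\ge2$. So we may take
$$B=.0022+.0021m+.0995(10-m)+.0965m=.9972-.0009m,$$
and $W_y\le.9973-.0009m$.

The last assertion follows from the table, except in the last column. If $y$ is the only member, then only the center has been removed when $y$ is called. The present $m$ thus equals the $m$ of Lemma 2, and
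$$W_y+.66s_y\le.9973-.0009m+.66(.0012+.0011m)<1.\qquad∎$$

## 5. Contraction of errors, and proof of Theorem 1

For $\xi>0$, let $p=e^{-\xi}/2$ and $L=\log\frac{1-p}{p}$, and define
$$\mu(\xi)=(1-p)^{5/3}(L/\xi)^{2/3},\qquad\mu(0)=\tfrac12.$$
With $\pi=2^{-n}e^{-\xi}$ and $\ell=-\log(1-\pi)$, define
$$H_n(\xi)=\Big(\frac{\pi}{1-\pi}\Big)^{5/3}\Big(\frac\xi\ell\Big)^{2/3},\qquad\Gamma_n(A,B)=\sup_{\xi\ge0}\,(A+B\xi)H_n(\xi).$$

**Lemma 4.** *For all $\xi\ge0$, $\mu(\xi)$ is at most each of*
$$T_1=.508+.58\xi,\quad T_2=.570+.40\xi,\quad T_3=.534+.48\xi,\quad T_4=.636+.30\xi.$$

*Proof.* We first show that $\mu$ is concave on $[0,2]$. Let $R=p/(1-p)$ and
$$v=L/\xi=\int_0^1\big(1+R(s\xi)\big)\,ds,\qquad a=-v'/v\ge0.$$
We have $R'=-R(1+R)$ and $R''=-R'(1+2R)$. The function $u(1+2R(u))=u\coth\frac{u+\log2}2$ is increasing, so differentiating under the integral gives $v''/v\le a(1+2R)$. Consequently
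$$\frac{\mu''}\mu=-\frac53R+\frac{10}9R^2+\frac23\frac{v''}v-\frac29a^2-\frac{20}9Ra\ \le\ \frac13\Big(1-\frac{2R}3\Big)(2a-5R).$$
As $v$ is a mixture of exponentials, it is log-convex, and $a$ is decreasing. On $[0,1]$ we have $a\le\frac12$ and $R>.22$. On $[1,2]$ we have $a<.178$ and $R>.072$. Thus $2a\le5R$, which proves concavity.

The concave functions $\mu(\xi)-s\xi$, for $s=.58,.40,.48,.30$, are maximized near $\xi=.164,.540,.362,.803$. Their maxima are below $.5072,.5692,.5333,.6359$, respectively. For $\xi\ge2$, we have $\mu\le v(2)^{2/3}<1.2$, which is below all four lines. ∎

Let
$$A_n=.508\,\frac{\kappa^{n-1}-1}{\kappa-1}+.570\,\kappa^{n-1},\qquad B_n=.4\,\kappa^{n-1}.$$

**Lemma 5.** *The following upper bounds hold.*

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|
| $\Gamma_n(A_n,B_n)$ | .2441 | .2053 | .1647 | .1285 | .0983 | .0742 | .0555 | .0412 | .0304 | .0224 |
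| $\Gamma_{n+1}(A_n+.02n+.46,B_n)$ | | | .0923 | .0697 | .0521 | .0387 | .0286 | .0211 | .0155 | .0114 |

*In addition,*
$$\Gamma_2(.636,.3)\le.09947,\quad\Gamma_2(1.068,.48)\le.1649,\quad\Gamma_3(1.3652,.584)\le.0961,\quad\Gamma_3(1,0)\le.0537,$$
$$\Gamma_{10}(5.13,.71)\le.00217,\quad\Gamma_{11}(5.33,.71)\le.00113,\quad\Gamma_{11}(A_{11},B_{11})\le.02.$$

*Proof.* The ratio $\ell/\pi$ is a power series in $e^{-\xi}$ with positive coefficients, and hence log-convex. Therefore
$$(\log H_n)''\le-\frac2{3\xi^2}+\frac{5\pi}{3(1-\pi)^2}.$$
This is negative, because $\xi^2\pi/(1-\pi)^2<.4$. For $\xi\le1.1$, use $\pi/(1-\pi)^2\le(\xi+\log2)^{-2}$. For $\xi\ge1.1$, use $\xi^2\pi<.271$ and $(1-\pi)^2>.69$.

Thus $(A+B\xi)H_n(\xi)$ is log-concave, and its supremum is attained at its unique critical point. In every listed case that point lies in $[.6,.9]$, and evaluation there gives the stated bound. ∎

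The next lemma is the contraction estimate. Put $\alpha=.9997$.

**Lemma 6.** *Let $(I,S)$ be a non-trivial set call of weight $w$, with $S=\{y_1,\dots,y_n\}$. Let $U_j$ be the load of $y_j$ multiplied by $\Psi(I^{(j)})/\Psi(I)$. For all $\xi_j\ge0$ with sum $\xi$,*
$$\Lambda:=H_n(\xi)\sum_jU_j\,\mu(\xi_j)\le\alpha w.$$

*Proof.* By Lemma 1, $\Psi(I^{(j)})/\Psi(I)\le\kappa^k$, where $k$ is the number of heavy members preceding $y_j$. Every member has load at most 1. We proceed by cases.

*No center.* Apply $T_2$ to the last member and $T_1$ to the others. Since $.58\le.4\kappa$, the sum is at most $A_n+B_n\xi$. Lemma 5 settles all $n\ne10$.

For $n=10$, the heavy members come last. The same argument, using only $T_1$ if $m\le1$, bounds the sum by $A(m)+B(m)\xi$, where
$$A(m)=.508\Big(10-m+\frac{\kappa^m-1}{\kappa-1}\Big)+.062\,\kappa^{m-1},\qquad B(m)=\max(.71,\ .4\kappa^{m-1}).$$
Both are convex in $m$, and hence so is $\Gamma_{10}(A(m),B(m))$. The weight is affine in $m$, so it suffices to check $m=0$ and $m=10$. Both are covered by Lemma 5.

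*Centered, $r=0$.* By $T_2$ and Lemma 2,
$$\Lambda\le.2441W^\circ\le.0649\,O+.245\sum_i(.2441\theta_i-.0649)_+\le.0649\,O+.0987.$$

*Centered, $r=1$.* Let $W_z$ and $W_y$ be the loads of the center and the member. By $T_4$, each $\mu(\xi_j)H_2(\xi)$ is at most $.09947$. By $T_3$, the sum of the two is at most $.1649\le1.66\times.09947$. Hence
$$\Lambda\le.09947\big(\max(W_y,W_z)+.66\min(W_y,W_z)\big).$$
Recall that $W_z\le W^\circ+s_y$, $W_y+.66s_y\le1$ and $s_y\le.146$. If $W_z\le W_y$, then (6) gives
$$\Lambda\le\min(.09947+.055\,O,\ .166).$$
Otherwise $\Lambda\le.09947W^\circ+.0739$. This is at most $.1692$ by (6). It is also at most
$$.0739+.055\,O+.245\sum_i(.09947\theta_i-.055)_+\le.085+.055\,O.$$

*Centered, $r\ge2$.* Apply $T_3$ to the center, and treat the members as in the first case. The center contributes a slope at most $.48(W^\circ+.146r)$. By (6) this is at most $B_r$. For $r=10$ it is at most $.71$, as $W^\circ=0$.

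The table of Lemma 3 gives
$$cW_y+.534s_y\le c+.02\quad(c\ge.508),\qquad .8322W_y+.534s_y\le.8372.\tag{7}$$
Using the first inequality for each member,
$$\sum_jU_j\mu(\xi_j)\le A_r+.02r+.534W^\circ+B_r\xi.$$
For $r\geq 3$ we have $.534W^\circ\le.46$, so Lemma 5 settles $3\le r\le9$. For $r=10$ the bound is $A(m)+.2+B(m)\xi$, and we again use convexity in $m$.

For $r=2$, note that $.570\kappa=.8322$, and use the second inequality of (7) for the last member. The sum is then at most $1.3652+.534W^\circ+.584\xi$. By Lemma 5 and (6),
$$\Lambda\le.0961+.0287W^\circ\le\min(.0961+.0238\,O,\ .1224).$$

In every case the bound obtained is at most $\alpha w$. ∎

*Proof of Theorem 1.* Consider a root call $(I,x)$, where $I$ has no orphans and $x$ is not forced. Write $L=-\log R$ at vertex calls and $\ell=-\log(1-\pi)$ at set calls. Truncate the recursion after $h+1$ levels of set calls, numbering them by height from $0$ at the bottom.

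For $t\in[0,1]$, give each non-trivial call of height 0 the value $\ell=t^2\ell_*$, where $\ell_*\le\log2$ is its true value. Compute all other values by (2) and (3). At $t=1$ the result is exact, and at $t=0$ it is computable. We claim that every set call of height $k$, with potential $\Psi$ and weight $w$, satisfies
$$|d\ell/dt|\le120\,(\alpha^k\Psi w)^{3/5}\ell^{2/5}.\tag{8}$$

At height 0, $|d\ell/dt|\le2\ell^{2/5}$, and (8) follows from $\Psi\ge1$ and $w\ge.0012$.

Suppose (8) holds at height $k$. At a vertex call just above that height, $L=\sum_i\ell_i$. If its potential is $\Psi$ and its load is $W$, Hölder's inequality gives
$$|dL/dt|\le120\,(\alpha^k\Psi W)^{3/5}L^{2/5}.\tag{9}$$
At a set call of height $k+1$, write $p_j=e^{-\xi_j}/2$, so that $\pi=2^{-n}e^{-\xi}$. By (3), (9) and Hölder's inequality again,
$$\begin{aligned}\Big|\frac{d\ell}{dt}\Big|&\le\frac\pi{1-\pi}\sum_j(1-p_j)\Big|\frac{dL_j}{dt}\Big|\\
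&\le120(\alpha^k\Psi)^{3/5}\frac\pi{1-\pi}\sum_j\big(U_j\mu(\xi_j)\big)^{3/5}\xi_j^{2/5}\ \le\ 120(\alpha^k\Psi\Lambda)^{3/5}\ell^{2/5}.\end{aligned}$$
Lemma 6 completes the induction.

At the root, $\Psi=1$ and $W,L\le12$. By (9), the computed value of $L$ has error at most $1440\,\alpha^{3h/5}$. Each call has at most 12 children, so the computation takes time $2^{O(h)}\mathrm{poly}(|V|)$ in exact rational arithmetic.

Finally, if $C\subseteq F$ and $x\in F$, then
$$Z(F,C)=\big(1+R((F,C),x)\big)\,Z(F\setminus\{x\},\,C\setminus N[x]),$$
and the new state again has no orphans. Start from $(V,C)$, where $C$ is the set to be dominated, and apply this identity $|V|$ times with $h=O(\log(|V|/\epsilon))$. This gives the FPTAS. ∎

## 6. Symmetry breaking, and proof of Theorem 2

We work with the spin system (1), and begin with the pieces of the construction.

**Chains.** A chain of length $s$ is a path with $s$ edges whose interior sites have $l_v=1$. Its transfer matrix $(2^{-\sigma\sigma'-(\sigma+\sigma')/2})$ is positive and symmetric, with negative determinant. Summing out the interior therefore gives its two ends a weight proportional to
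$$\phi(\sigma)\phi(\sigma')\big(1+(-\gamma)^s\chi(\sigma)\chi(\sigma')\big).\tag{10}$$
Here $\gamma\in(0,1)$, $\phi>0$ and the non-constant function $\chi$ do not depend on $s$.

**Probes.** A probe is a complete binary tree of sites with $P=2^d\ge2$ bottom sites, called *ports*. Its root has $l_v=9$, and its other sites have $l_v=1$. Each port will be an end of three chains.

**The gadget.** Take *core* sites $u_1,\dots,u_N,v_1,\dots,v_N$ with $l_v=0$. Join the two sides by 11 independent uniform perfect matchings, and add the edges $u_iv_i$ for $i>t$. For $i\le t$, join each of $u_i$ and $v_i$ to the root of its own probe. Every core site has degree 12.

Let $\nu$ be the measure given by (1), with an additional factor $\phi^3$ at each port, and let $\langle\cdot\rangle$ denote its expectation. We write $\mathbb E$ for expectation over the matchings. Define
$$Y=\frac1N\sum_{i\le N}(\sigma_{u_i}-\sigma_{v_i}),\qquad M=\frac1t\sum_{i\le t}\big(\sigma_{\mathrm{root}(v_i)}-\sigma_{\mathrm{root}(u_i)}\big).$$

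**Lemma 7.** *There is an absolute $\epsilon_0\in(0,10^{-4})$ such that, for $t\le\epsilon_0N$, we have $\nu(|Y|\le.021)\le\frac12$ with probability tending to one as $N\to\infty$.*

*Proof.* First consider the weights $2^{-e(\sigma)}$ on the 12-regular core with $t=0$. For a law $q$ on $\{0,1\}^2$ with marginals $q',q''$, let
$$\Phi(q)=6\big(\mathsf H(q)-q_{11}\log2\big)-\tfrac{11}2\big(\mathsf H(q')+\mathsf H(q'')\big),$$
where $\mathsf H$ is entropy.

Ruozzi [9] proved that for a binary model with log-supermodular factors, the logarithm of the partition function is at least the Bethe functional at any consistent family of local marginals. Reversing the spins on one side makes our factors log-supermodular. Placing the same $q$ on every edge, the partition function is thus at least $e^{2N\Phi(q)}$. The choice $(q_{00},q_{10},q_{01},q_{11})=(.585,.333,.064,.018)$ gives $\Phi(q)>.36917$.

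For an upper bound we use the first moment, as in [4]. After randomly relabeling one side, the 12 matchings are independent and uniform. By Stirling's formula, the expected weight of $\{|Y|\le.021\}$ is at most $N^{O(1)}e^{2N\max\Phi(q)}$. The maximum is over those $q$ with $\delta=|q_{10}-q_{01}|\le.021$.

Let $\bar q$ be the symmetrization of $q$, with marginal $(1-a,a)$. Put
$$\mathcal J(x)=\tfrac12\big((1+x)\log(1+x)+(1-x)\log(1-x)\big),\qquad g(y)=y\,\mathcal J\big(\delta/(2y)\big).$$
The function $g$ is decreasing, and $\bar q_{10}\le\min(a,1-a)$. Therefore
$$\Phi(q)-\Phi(\bar q)=11\big(g(a)+g(1-a)\big)-12g(\bar q_{10})\le10g(\tfrac12)=5\mathcal J(\delta)<.00112.$$

Among symmetric laws, $\Phi\le0$ if $a\in\{0,1\}$. For fixed $a\in(0,1)$, the maximizer has positive entries. An interior stationary point is proportional to $(1,r,r,r^2/2)$, where $r=\big(\frac{1+r/2}{1+r}\big)^{11}$. This equation has the unique positive solution $r=.2798\ldots$, at which
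$$\Phi=\log\big((1+r)^{12}+(1+r/2)^{12}\big)-6\log(1+2r+r^2/2)<.36771.$$
By Markov's inequality, $\{|Y|\le.021\}$ has relative weight at most $e^{-2N(.0003)}$ with high probability.

Passing to the core marginal of $\nu$ multiplies the weights by a function whose logarithm has range at most
$$-2N\log(1-2^{-12})+O(t)\le2N(.00025)+O(t).$$
The implied constant is absolute, so a small $\epsilon_0$ suffices. ∎

Take $t=\lfloor\epsilon_0N\rfloor$. Switching two edges of a matching changes the logarithm of each partition function below by $O(1)$. By Azuma's inequality, these logarithms lie within $o(N)$ of their means with high probability.

The functions $t^{-1}\mathbb E\log\langle e^{\lambda tM}\rangle$ are convex, even and 1-Lipschitz in $\lambda$. For each fixed $P$, we can thus choose a subsequence of values of $N$, and one gadget for each, such that both these functions and $t^{-1}\log\langle e^{\lambda tM}\rangle$ converge to an even convex function $\psi(\lambda)$. Let $M_*=\psi'(0+)$. We next show that the probes detect the broken symmetry.

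**Lemma 8.** *$M_*\ge c_0$ for an absolute constant $c_0>0$.*

*Proof.* Let $\langle\cdot\rangle_h$ denote expectation after tilting by $e^{hNY}$, for a small $h>0$. Lemma 7, concentration, and the symmetry of the two sides give $N^{-1}\mathbb E\log\langle e^{hNY}\rangle\ge.021h-o(1)$. By convexity, $\mathbb E\langle Y\rangle_h\ge.021-o(1)$.

Apply this to the gadget with parameter $t-1$. The indices $t,\dots,N$ are exchangeable, so in that gadget, for large $N$,
$$\mathbb E\langle\sigma_{u_t}-\sigma_{v_t}\rangle_h\ge.0205.\tag{11}$$

Now delete the edge $u_tv_t$, together with the second-order factors at $u_t$ and $v_t$. Let $Q$ be the resulting tilted law of $(\sigma_{u_t},\sigma_{v_t})$. Occupying either site multiplies the weight of a configuration by at most $e^h$. With $y=Q_{11}$, it follows that $Q_{10}-Q_{01}\le\frac12-2y+2h$. Restoring the factor $2^{-\sigma_{u_t}\sigma_{v_t}}$ therefore increases the mean of $\sigma_{u_t}-\sigma_{v_t}$ by
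$$(Q_{10}-Q_{01})\frac y{2-y}\le.0167+2h.$$

To reach the gadget with parameter $t-1$, we multiply by a further factor in $[1-2^{-11},1]$. To reach the gadget with parameter $t$ from the deleted system, we multiply by a factor in $[1-2^{-9}-2^{-11},1]$. This is because the odds $o$ that the root of a detached probe is occupied lie in $[2^{-11},2^{-9}]$.

Reweighting by a factor in $[1-\delta,1]$ moves the mean of a $[-1,1]$-valued function by at most $\delta/(2-2\delta)$. The two reweightings together thus cost less than $.0015$. By (11), in the gadget with parameter $t$,
$$\mathbb E\langle\sigma_{u_t}-\sigma_{v_t}\rangle_h\ge.0023-2h.$$

Given the core, the root attached to a site $u$ has odds $o$ if $\sigma_u=0$. If $\sigma_u=1$, its odds are $o/2$ or $o/(2-2^{-11})$. Its occupation probability is therefore $q_0-q_1\tilde\sigma_u$, for constants $q_0$ and $q_1\ge2^{-13}$, where $0\le\sigma_u-\tilde\sigma_u\le.0003$. By exchangeability, for all small $h$ and large $N$,
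$$\mathbb E\langle M\rangle_h\ge2c_0,\qquad c_0=2^{-14}\cdot10^{-3}.$$

With probability bounded away from zero, we then have $\nu(M\ge c_0)\ge\frac{c_0}2e^{-2hN}$. Concentration gives $\psi(\lambda)\ge c_0\lambda-2h/\epsilon_0$ for $\lambda>0$. Letting $h\downarrow0$ completes the proof. ∎

We record two consequences of the definition of $M_*$, along the chosen gadgets. For every $\zeta>0$,
$$\nu(|M-M_*|\le\zeta)=e^{-o(t)},\qquad\nu(|M+M_*|\le\zeta)=e^{-o(t)}.\tag{12}$$
Indeed, under the tilt $e^{\lambda tM}$, the variable $M$ concentrates near $[\psi'(\lambda-),\psi'(\lambda+)]$. The tilt changes probabilities by a factor at most $e^{2|\lambda|t}$, and we let $\lambda\to0$ from either side. Also, as $J\downarrow0$,
$$\limsup_{t\to\infty}t^{-1}\log\big\langle e^{3Jt(|M|-M_*)_+}\big\rangle\le\psi(3J)-3JM_*=o(J).\tag{13}$$

*Proof of Theorem 2.* For some $\zeta_0>0$, it is NP-hard to compute the maximum cut of a 3-regular graph $X$ on $n$ vertices within additive error $\zeta_0n$ [1]. We take one copy of the gadget for each vertex of $X$. We wire the copies so that, to leading order, they interact only through their variables $M$.

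First we choose integers $s_1,\dots,s_P\ge1$, and put $\omega_i=(-\gamma)^{s_i}$. Let the first $\lfloor\gamma P/4\rfloor$ of them equal 1, and let $-\Omega$ be the sum of the corresponding $\omega_i$. Thus $\Omega=\Theta(P)$.

Choose the remaining $s_i$ even and greedily, each $\omega_i$ being as large as possible subject to the positive terms summing to less than $\Omega$. After at most $P/4$ such choices the deficit is at most $\gamma^2$. Each later choice multiplies it by at most $1-\gamma^2$. The positive terms therefore sum to $\Omega-O(e^{-c_1P})$, for an absolute $c_1>0$.

Next choose permutations $\tau_1,\dots,\tau_P$ of $\{1,\dots,t\}$ such that, for all $x,y\in\{0,1\}^t$,
$$\sum_i\omega_i\Big(\sum_kx_ky_{\tau_i(k)}-\frac{|x||y|}t\Big)=O(t\sqrt P).\tag{14}$$
We require this both when $i$ ranges over the odd $s_i$ and when it ranges over the even $s_i$. Independent uniform permutations work, by Azuma's inequality and a union bound over the $4^t$ pairs $(x,y)$.

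Let $s$ be a large integer, and $\eta=\gamma^{2s}$. Orient the edges of $X$ arbitrarily. For each edge $gg'$, each side of copy $g$, and all $i$ and $k$, add a chain of length $2s+s_i$. It runs from port $i$ of probe $k$ on that side of $g$ to port $i$ of probe $\tau_i(k)$ in $g'$. It ends on the same side if $s_i$ is odd, and on the opposite side if $s_i$ is even.

Every port is now an end of three chains. For the resulting multigraph $T$, the graph $G(T)$ has maximum degree 12. By (1) and (10), its number of dominating sets is
$$Z_0^{\,n}\langle e^{\mathcal F}\rangle,\qquad\mathcal F=\sum_{\text{chains}}\log\big(1+\eta\,\omega_i\chi(\sigma)\chi(\sigma')\big).$$
Here $Z_0$ does not depend on $X$, and the copies are independent with law $\nu$.

Given the spins of all roots, the $2tn$ probes are independent. The conditional mean of $\chi$ at a port is $a+b\,\sigma_{\rm root}$, where $a$ and $b$ are bounded and the same for all ports. Up to a constant, $b$ is a product of $d$ one-step influences, each bounded away from zero. Hence $|b|\ge P^{-O(1)}$.

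Each probe affects $\mathcal F$ by $O(\eta P)$. By Jensen's inequality and the bounded differences inequality, $\log\langle e^{\mathcal F}\mid\text{roots}\rangle$ differs from the conditional mean of $\mathcal F$ by $O(\eta^2P^2tn)$.

We evaluate this mean using (14). The same-side chains have total coefficient $-\Omega$, and the opposite-side chains have total coefficient $\Omega-O(e^{-c_1P})$. With $J=\eta b^2\Omega$, we obtain
$$\log\langle e^{\mathcal F}\mid\text{roots}\rangle=-Jt\sum_{gg'\in E(X)}M_gM_{g'}+Jtn\cdot O\Big(P^{-1/2}+\frac{e^{-c_1P}+\eta P}{b^2}\Big).\tag{15}$$

Fix $\zeta>0$. Choose $P$ large, and then $s$ large, so that the error in (15) is at most $\zeta Jtn$ and the right side of (13) is at most $\zeta J$. Then choose $N$ large in the subsequence.

Let $\mathcal C=2\,\mathrm{maxcut}(X)-|E(X)|$. Truncating each $M_g$ to $[-M_*,M_*]$ and using multilinearity,
$$-\sum_{gg'}M_gM_{g'}\le M_*^2\,\mathcal C+3\sum_g(|M_g|-M_*)_+.$$
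Together with (13), this bounds $\langle e^{\mathcal F}\rangle$ from above. For a lower bound, restrict each $M_g$ to within $\zeta$ of $\pm M_*$, with signs given by a maximum cut, and use (12). We conclude that
$$\big|\log\langle e^{\mathcal F}\rangle-JtM_*^2\,\mathcal C\big|\le C_1\zeta Jtn$$
for an absolute constant $C_1$.

By Lemma 8, $M_*\ge c_0$ whatever the value of $P$. We may therefore fix $\zeta$ at the outset so that $(C_1+1)\zeta<\zeta_0c_0^2$. The gadget and the permutations are then fixed finite objects, and $G(T)$ has $\Theta(n)$ vertices. The constants $Z_0$ and $JtM_*^2$ are needed only to fixed precision.

An estimate of the number of dominating sets within a factor $e^{\zeta Jtn}$ thus determines the maximum cut within $\zeta_0n$. This proves the theorem. ∎

## 7. Conclusion

We proved that, unless P = NP, the dominating sets of graphs of maximum degree $\Delta$ admit an FPTAS exactly when $\Delta\le11$. The threshold is that of a soft-core model on subdivided graphs. The hard-core instances which conditioning can create at much smaller degrees do not affect it.

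Several directions remain open. Our contraction factor is very close to one, so the polynomial in Theorem 1 has a very large exponent. It is natural to seek the threshold when a dominating set $D$ is weighted by $\lambda^{|D|}$. It would also be interesting to know whether a similar potential applies to other neighborhood constraints, such as multiple domination. A practical algorithm might come from a positive answer to the following question.

**Question 2.** Does the single-site Glauber dynamics on dominating sets mix in polynomial time on all graphs of maximum degree at most 11?

## References

[1] P. Berman and M. Karpinski, *On some tighter inapproximability results*, ICALP 1999.

[2] I. Bezáková, A. Galanis, L. A. Goldberg, H. Guo and D. Štefankovič, *Approximation via correlation decay when strong spatial mixing fails*, SIAM J. Comput. 48 (2019); arXiv:1510.09193.

[3] M. Bordewich, M. Dyer and M. Karpinski, *Path coupling using stopping times and counting independent sets and colorings in hypergraphs*, Random Structures Algorithms 32 (2008).

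[4] M. Dyer, A. Frieze and M. Jerrum, *On counting independent sets in sparse graphs*, SIAM J. Comput. 31 (2002).

[5] J. Hermon, A. Sly and Y. Zhang, *Rapid mixing of hypergraph independent sets*, Random Structures Algorithms 54 (2019).

[6] L. Li, P. Lu and Y. Yin, *Correlation decay up to uniqueness in spin systems*, SODA 2013.

[7] H. Liu, C. Wang, Y. Yin, Y. Zhang and C. Zhou, *A counting and sampling Lovász local lemma*, arXiv:2608.08616.

[8] J. Liu and P. Lu, *FPTAS for counting monotone CNF*, SODA 2015.

[9] N. Ruozzi, *The Bethe partition function of log-supermodular graphical models*, NIPS 2012; arXiv:1202.6035.

[10] A. Sinclair, P. Srivastava, D. Štefankovič and Y. Yin, *Spatial mixing and the connective constant: optimal bounds*, Probab. Theory Related Fields 168 (2017).

[11] A. Sly, *Computational transition at the uniqueness threshold*, FOCS 2010.

[12] A. Sly and N. Sun, *Counting in two-spin models on d-regular graphs*, Ann. Probab. 42 (2014).

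[13] D. Weitz, *Counting independent sets up to the tree threshold*, STOC 2006.
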